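\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{A short proof of the limits of local algorithms\\ for independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local algorithm decides whether to select a vertex by looking at random labels within a bounded distance of it. Gamarnik and Sudan proved that on random $d$-regular graphs the independent sets found in this way have at most $1/2+1/(2\sqrt2)+o(1)$ times the maximum size, as $d\to\infty$. Rahman and Vir\'ag later lowered the constant to its optimal value $1/2$. We give one short proof of both results. It takes place on the regular tree and uses the chain rule for entropy, the intermediate value theorem and the completion of a square. Its main step is a new proof of the edge--vertex entropy inequality, in which the labels are revealed along growing balls centered alternately at the two ends of an edge.
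\end{abstract}

\section{Introduction}

In a local algorithm every vertex of a graph draws a random label, inspects the labeled graph up to a fixed distance, and makes a decision, with all vertices following the same rule. On random regular graphs such algorithms solve some optimization problems almost exactly, maximum matching being the standard example. Hatami, Lov\'asz and Szegedy~\cite{HLS} made a conjecture which implies that they also find nearly maximum independent sets. These have density about $2\log d/d$ when the degree $d$ is large.

Gamarnik and Sudan~\cite{GS} refuted the conjecture by showing that local algorithms cannot exceed the density $(1+1/\sqrt2+o(1))\log d/d$. They run the algorithm twice on correlated labels, and tune the correlation so that the two outputs have an intermediate overlap. A first moment computation in the configuration model shows that no such pair of sets exists. Rahman and Vir\'ag~\cite{RV} used many exchangeable runs to obtain the bound $(1+o(1))\log d/d$, which is attained~\cite{LW}. Wein~\cite{Wein} reached the same threshold for low-degree algorithms on Erd\H{o}s--R\'enyi graphs by choosing the runs one after another. More recently, Gerencs\'er and Harangi~\cite[Section~12]{GH} rederived the constant $1+1/\sqrt2$ by expanding the entropy function of a pair of independent sets. Cs\'oka and Harangi~\cite{CH} gave a computer-assisted proof that local algorithms are suboptimal for every $d\ge18$.

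The first moment computations on regular graphs are summarized by the \emph{edge--vertex entropy inequality}: the outputs of a local algorithm at two adjacent vertices have mutual information at most $2/d$ times the entropy of one output. It was first proved by counting~\cite{Bowen,BS,Rahman}. Cs\'oka, Harangi and Vir\'ag~\cite{CHV} found a proof without counting, valid well beyond trees. They reveal the labels in a random order and then apply the mass transport principle and an isoperimetric inequality. The shortest route to the theorem of Gamarnik and Sudan that we know of in the literature combines~\cite{CHV} with the calculation in~\cite{GH}.

In this paper we shorten both halves of that route. For the entropy inequality, we fix an edge $uv$ and reveal the labels along the single chain of balls
\[
B(u,0)\subset B(v,1)\subset B(u,2)\subset B(v,3)\subset\cdots .
\]
A step from a ball around $u$ to a ball around $v$ uncovers labels in just one of the $d$ branches at $u$. By symmetry, these steps together reveal at most a $1/d$ share of the entropy of the output at $u$. The same holds for $v$ and the other steps, and the inequality follows. No random graph, random order, mass transport or isoperimetry is involved.

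To apply the inequality we need neither the joint law of the outputs on an edge nor an asymptotic expansion. We keep track of two numbers. The first is the probability $m$ that a vertex is selected in some run. The second is the probability $q$ that two far apart vertices are selected in a common run. The entropy inequality gives $q\le2\gamma m$, where $\gamma\approx\log d/d$. Two runs of density $\alpha$ whose intersection has density $\gamma$ have $m=2\alpha-\gamma$ and $q=2\alpha^2-\gamma^2$, so that
\[
2(\alpha-\gamma)^2\le\gamma^2 .
\]
This is the bound of~\cite{GS}. With $k$ runs the coefficient $2$ becomes $k$, which gives the bound of~\cite{RV} without the compactness argument and case analysis used there.

Several ingredients are borrowed, although we prove everything we use about them. Resampling the labels and tuning the overlap by continuity is the idea of~\cite{GS}. The use of many runs comes from~\cite{RV}, whose first moment computation also contains an estimate of the same kind as our~(\ref{eq:jensen}). Controlling the overlap of each run with the union of the earlier ones is the idea of~\cite{Wein}. Comparing, step by step, the information gained about an edge with that gained about its ends is the idea of~\cite{CHV}. Alternating between the two sides of an edge is reminiscent of the games of Marks~\cite{Marks}. What we believe to be new is the proof of the entropy inequality by alternating balls, and the exact calculation that turns it into the explicit bound~(\ref{eq:explicit}).

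Section~\ref{sec:prelim} gives the definitions and states the main theorem, together with two secondary theorems. Section~\ref{sec:main} deduces the main theorem from these two, which are proved in Sections~\ref{sec:couple} and~\ref{sec:entropy}.

\section{Preliminaries and main result}\label{sec:prelim}

\paragraph{Trees and random graphs}
Throughout, $d\ge3$, logarithms are natural, and $[k]=\{1,\dots,k\}$. Let $\T_d$ be the infinite $d$-regular tree and $o$ a fixed vertex of it. We write $B(w,r)$ for the ball of radius $r$ around $w$, which is empty if $r<0$. Let $\G_d(n)$ be a uniformly random $d$-regular graph on $n$ vertices. The following result is quoted, as in~\cite{GS}, only to identify the optimum with which local algorithms are compared.

\begin{theorem}[\cite{BGT,FL}]\label{thm:largest}
The size of a largest independent set of $\G_d(n)$, divided by $n$, converges in probability to a constant $\alpha_d$ as $n\to\infty$. Moreover, $\alpha_d=(2+o(1))\log d/d$ as $d\to\infty$.
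\end{theorem}

\paragraph{Local functions and local processes}
An \emph{$r$-local function} is a measurable rule that assigns a value to each vertex $w$ of a labeled graph, depending only on the isomorphism type of the labeled ball $B(w,r)$ rooted at $w$. Suppose the rule has finitely many values, and apply it at every vertex of $\T_d$ with i.i.d.\ labels, which may be vectors. We call the result $S=(S_w)$ a \emph{local process}.

An \emph{$r$-local independence function} $f$ takes labels in $[0,1]$, has values in $\{0,1\}$, and never assigns $1$ to two adjacent vertices. Its \emph{density} $\alpha(f)$ is the probability that it assigns $1$ to $o\in\T_d$ when the labels are i.i.d.\ uniform. As in~\cite{GS}, we put
\[
\hat\alpha_d=\sup_r\,\sup_f\,\alpha(f),
\]
where $f$ ranges over the $r$-local independence functions.

\paragraph{The main result}
The conjecture of~\cite{HLS} would give $\hat\alpha_d=\alpha_d$.

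\begin{theorem}[Main]\label{thm:main}
For every integer $k\ge2$ and every $d$ with $d\ge4k(\log d+k)$,
\begin{equation}\label{eq:explicit}
\hat\alpha_d\le\Big(1+\frac1{\sqrt k}\Big)\frac{\log d+k}{d}.
\end{equation}
Consequently, for every $k\ge2$, every $\epsilon>0$ and all sufficiently large $d$,
\begin{equation}\label{eq:ratio}
\frac{\hat\alpha_d}{\alpha_d}\le\frac12+\frac1{2\sqrt k}+\epsilon .
\end{equation}
\end{theorem}

The case $k=2$ of~(\ref{eq:ratio}) is the main theorem of~\cite{GS}. Taking $k=\lceil(\log d)^{2/3}\rceil$ in~(\ref{eq:explicit}) gives $d\hat\alpha_d\le\log d+O((\log d)^{2/3})$, which is the bound of~\cite{RV} with an error term.

\paragraph{Entropy across an edge}
We write $H$ for entropy and $I$ for mutual information. Call a local process $S$ \emph{$k$-proper} if its values are subsets of $[k]$ and $S_u\cap S_v=\emptyset$ for every edge $uv$. Such a process records $k$ independent sets, with $S_w$ listing those that contain $w$. Let $S'_o$ be an independent copy of $S_o$, and define
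\[
m(S)=\pr(S_o\ne\emptyset),\qquad q(S)=\pr(S_o\cap S'_o\ne\emptyset).
\]

\begin{theorem}\label{thm:entropy}
Every $k$-proper process $S$ satisfies $q(S)\le\frac2d\,H(S_o)$.
\end{theorem}

\paragraph{Coupled runs of a local algorithm}
The second secondary theorem supplies the processes to which the first is applied.

\begin{theorem}\label{thm:couple}
Let $\alpha$ be the density of an $r$-local independence function $f$. Let $k\ge1$ and $(k-1)\alpha^2\le\gamma\le\alpha$. Then there is a $k$-proper process $S$ with
\[
m(S)=\gamma+k(\alpha-\gamma),\qquad q(S)\ge\gamma^2+k(\alpha^2-\gamma^2).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $\gamma=(\log d+k)/d$, so that $e/d\le\gamma\le1/(4k)$. Let $\alpha$ be the density of a local independence function. We may assume that $\alpha>\gamma$.

Consider any $j\in[k]$ with $(j-1)\alpha^2\le\gamma$. Let $S$ be the $j$-proper process from Theorem~\ref{thm:couple}, and write $m=m(S)\ge\alpha>e/d$. The indicator of $\{S_o\ne\emptyset\}$ has entropy at most $m\log(e/m)$, and on this event $S_o$ takes fewer than $2^k$ values. Therefore
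\[
H(S_o)\le m\log(e/m)+mk\log2\le d\gamma m .
\]
Theorem~\ref{thm:entropy} gives $q(S)\le2\gamma m$, so
$\gamma^2+j(\alpha^2-\gamma^2)\le2\gamma^2+2j\gamma(\alpha-\gamma)$. Equivalently,
\[
j(\alpha-\gamma)^2\le\gamma^2 .
\]
The choice $j=1$ is always allowed and gives $\alpha\le2\gamma$. Hence $(k-1)\alpha^2\le4k\gamma^2\le\gamma$, so $j=k$ is allowed too, and gives $\alpha\le(1+1/\sqrt k)\gamma$. This proves~(\ref{eq:explicit}), and~(\ref{eq:ratio}) follows by Theorem~\ref{thm:largest}. \qed

\section{Proof of Theorem~\ref{thm:couple}}\label{sec:couple}

Let $X^1$ be an i.i.d.\ uniform labeling of $\T_d$. For $j=2,\dots,k$, form $X^j$ by keeping each label of $X^1$ with probability $p_j$ and otherwise drawing a fresh uniform label, all these choices being independent. Each $X^j$ is again an i.i.d.\ uniform labeling. Let $S_w$ be the set of those $j$ for which $f$ assigns $1$ to $w$ under $X^j$. The vectors $(X^1_w,\dots,X^k_w)$ are i.i.d.\ over $w$, so $S$ is a $k$-proper process.

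Put $A_j=\{j\in S_o\}$ and $U_j=A_1\cup\dots\cup A_{j-1}$, so that $\pr(A_j)=\alpha$. We choose $p_2,\dots,p_k$ in turn to make
\begin{equation}\label{eq:overlap}
\pr(A_j\cap U_j)=\gamma .
\end{equation}
This is possible by the intermediate value theorem. Indeed, conditioning on the set of vertices of $B(o,r)$ whose labels are kept in $X^j$ shows that the left side is a polynomial in $p_j$. At $p_j=1$ we have $A_j=A_1$, and the value is $\alpha\ge\gamma$. At $p_j=0$ the events $A_j$ and $U_j$ are independent, and the value is at most $(k-1)\alpha^2\le\gamma$.

By~(\ref{eq:overlap}), each $j\ge2$ is the least element of $S_o$ with probability $\alpha-\gamma$. Thus $m(S)=\alpha+(k-1)(\alpha-\gamma)$. Now let primes refer to an independent copy. The index $j\ge2$ is the least element of $S_o\cap S'_o$ on the event $(A_j\cap A'_j)\setminus(U_j\cap U'_j)$, which by~(\ref{eq:overlap}) has probability $\alpha^2-\gamma^2$. The index $1$ is the least element with probability $\alpha^2$. Thus $q(S)\ge\alpha^2+(k-1)(\alpha^2-\gamma^2)$. \qed

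\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

We use the standard fact that if $Y_0,\dots,Y_d$ are independent, then every finitely valued random variable $Z$ satisfies
\begin{equation}\label{eq:super}
\sum_{i=1}^d I(Z;Y_i\mid Y_0)\le I(Z;Y_1,\dots,Y_d\mid Y_0).
\end{equation}
To see this, expand the right side by the chain rule. By independence its $i$-th term $I(Z;Y_i\mid Y_0,\dots,Y_{i-1})$ equals $I(Z,Y_1,\dots,Y_{i-1};Y_i\mid Y_0)$, which is at least $I(Z;Y_i\mid Y_0)$.

Fix an edge $uv$. Let $w_n=u$ for even $n$ and $w_n=v$ for odd $n$, and put $B_n=B(w_n,n)$. By the triangle inequality,
\[
\emptyset=B_{-2}=B_{-1}\subset B_0\subset B_1\subset B_2\subset\cdots .
\]
Inside $H$ and $I$, a set of vertices stands for its labels. The information gained about $Z$ at step $n$ is
\[
\Delta_n(Z)=H(Z\mid B_{n-1})-H(Z\mid B_n)=I(Z;B_n\mid B_{n-1}).
\]
We claim that for $n\ge0$ and $w=w_n$,
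\begin{equation}\label{eq:branch}
d\,\Delta_{n-1}(S_w)\le I(S_w;B_n\mid B_{n-2})=\Delta_{n-1}(S_w)+\Delta_n(S_w).
\end{equation}
For $n=0$ the left side is zero. For $n\ge1$ and each neighbor $z$ of $w$, let $D_z=B(z,n-1)\setminus B_{n-2}$. These $d$ subsets of $B_n\setminus B_{n-2}$ are disjoint, since $D_z$ lies in the component of $z$ in $\T_d\setminus\{w\}$. One of them is $B_{n-1}\setminus B_{n-2}$. The automorphisms fixing $w$ permute them transitively, while preserving the set $B_{n-2}$, the value $S_w$ and the law of the labels. Hence $I(S_w;D_z\mid B_{n-2})=\Delta_{n-1}(S_w)$ for every $z$, and~(\ref{eq:branch}) follows from~(\ref{eq:super}).

For large $n$ the labels in $B_n$ determine $S_u$ and $S_v$. Each step reveals at least as much about the pair $(S_u,S_v)$ as about either member. Together with~(\ref{eq:branch}), this gives
\begin{align*}
H(S_u,S_v)&=\sum_{n\ge0}\Delta_n(S_u,S_v)\ \ge\ \sum_{n\ge0}\Delta_n(S_{w_n})\\
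&\ge\Big(1-\frac1d\Big)\sum_{n\ge0}\big(\Delta_{n-1}(S_{w_n})+\Delta_n(S_{w_n})\big)
=\Big(1-\frac1d\Big)\big(H(S_u)+H(S_v)\big).
\end{align*}
In the last sum the even terms telescope to $H(S_u)$ and the odd terms to $H(S_v)$. We have proved the edge--vertex inequality $I(S_u;S_v)\le\frac2dH(S_o)$.

Finally, let $\mu$ be the law of $S_o$ and $\nu$ the law of $(S_u,S_v)$. Every pair $(s,t)$ in the support of $\nu$ has $s\cap t=\emptyset$. Summing over this support and using Jensen's inequality,
\begin{equation}\label{eq:jensen}
I(S_u;S_v)=-\sum\nu(s,t)\log\frac{\mu(s)\mu(t)}{\nu(s,t)}
\ge-\log\sum\mu(s)\mu(t)\ge-\log\big(1-q(S)\big).
\end{equation}
The right side is at least $q(S)$, so $q(S)\le\frac2dH(S_o)$. \qed

\end{document}
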